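\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{assNA}{Assumption NA}
\newtheorem*{assOS}{Assumption OS($R$)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TN}{\mathrm{TN}}
\newcommand{\rng}[2]{#1{:}#2}

\title{Identification of Child Penalties without Parallel Trends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
People who postpone their first child have steeper earnings profiles, which biases event studies of the child penalty. I show that this ordering of parents can replace parallel trends as the source of identification. In standard models of fertility timing and earnings growth, the matrix of mean earnings absent children, indexed by age at first birth and age, has nonnegative minors. Under this shape restriction and a checkable regularity condition, imputations with successively more factors fall alternately above and below the counterfactual, and two consecutive imputations are the sharp bounds. In continuous time, the restriction point identifies the penalty at every age at which some future parents are still childless, provided the true profile is analytic and of infinite rank. No instrument, overlap condition or sensitivity parameter is used.

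\medskip
\noindent\textit{Keywords:} child penalty; event study; selection; total positivity; partial identification.

\noindent\textit{JEL codes:} J13, J16, C14, C21, C23.
\end{abstract}

\noindent
The child penalty is the loss of earnings caused by parenthood, as a share of earnings absent children, for mothers relative to fathers. It is usually measured with event studies around the first birth (Kleven, Landais and S{\o}gaard 2019), in which people who become parents later supply the counterfactual. Leventer (2026) documents that later parents have more human capital and different earnings trends. He then shows that differencing by gender does not recover the penalty, even if the percentage imputation error is the same for women and men. His response is to move to another estimand, the effect on the gender earnings ratio. To bound the penalty itself, he has to postulate a range for the effect on fathers.

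This paper identifies the penalty itself, for each gender separately. The starting point is the mechanism that breaks parallel trends: one latent trait both delays the first birth and steepens earnings. Arrange mean earnings absent children in a matrix, with a row for each age at first birth and a column for each age. That later parents have faster earnings growth says that the $2\times2$ minors of this matrix are nonnegative. In familiar models of timing and earnings, the larger minors are nonnegative too. I call this property ordered selection.

The first result gives sharp bounds. All available controls have children later than the treated group, so one might expect only a one-sided bound. But an imputation with $r$ factors has a bias whose sign alternates with $r$. A chained proportional difference-in-differences (DID) overstates counterfactual earnings, a two-factor imputation understates them, a three-factor imputation overstates them, and so on. If minors up to size three are nonnegative, the first two imputations give the sharp bounds in closed form. Higher orders give sharp bounds under a condition that can be checked on pre-birth data. For example, take a design in which a proportional DID is off by 24\% five years after the birth. The second and third imputations confine the counterfactual to an interval whose width is about 1\% of its value.

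The second result is point identification. Let age and the date of birth be continuous, and suppose the true matrix is analytic and of infinite rank, as it is in the leading examples. Then no other function with nonnegative minors agrees with it before childbirth. An arbitrarily short pre-birth window and an arbitrarily thin set of late parents are enough. Timing may be a deterministic function of the latent trait, so there need be no overlap between treated and control groups. Analyticity describes the distributions at which the identified set collapses. It is not imposed on competing models, and the bounds are valid without it. As a result, there are confidence sets that have finite-sample coverage under ordered selection alone and shrink to a point at these distributions.

\paragraph{Literature review.}
In the child penalty literature, Melentyeva and Riedel (2023) restrict comparisons to nearby ages at first birth. Bensnes, Huitfeldt and Leuven (2023) and Lundborg, Plug and Rasmussen (2024) avoid selection by studying fertility treatments, at the cost of a special population. The present results use only the cohort means that enter an ordinary event study.

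Among general methods for staggered adoption, the closest are Callaway and Tsyawo (2023) and Arkhangelsky and Samkov (2024), who identify effects from cohort means under a model with finitely many factors. Sequential imputation of cohort means is the idea of the latter paper. My contribution is to sign the error of such an imputation when no finite factor model holds, and to show that the resulting bounds are sharp. Other routes to point identification assume polynomial trend differences (Anteneh 2026) or treat outcomes as repeated measurements of a latent variable (Ishimaru 2026). The bounds of Manski and Pepper (2018), Rambachan and Roth (2023) and Bach et al.\ (2026) require the researcher to choose how large the violation may be. Ding and Li (2019) bracket the effect when one of two identifying assumptions holds, and Ye et al.\ (2024) do so with controls on both sides of the treated group.

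The tools come from the theory of total positivity (Karlin 1968). Micchelli and Pinkus (1977) used the sign pattern of row and column interpolation to approximate totally positive kernels, and Fallat, Johnson and Smith (2000) study when a matrix with few missing entries has a totally positive completion. I also use the maximal-volume principle of Goreinov and Tyrtyshnikov (2001) and a standard polynomial extrapolation argument (see Demanet and Townsend 2019). Waghmare and Panaretos (2023) study uniqueness for the different problem of positive-definite completion. I am not aware of earlier versions of Theorems~\ref{thm:bounds} and~\ref{thm:point}.

\paragraph{Roadmap.}
Section~\ref{sec:setup} sets up the problem, and Section~\ref{sec:os} introduces ordered selection. Section~\ref{sec:bounds} derives the bounds. Section~\ref{sec:point} treats point identification and inference. Section~\ref{sec:agg} turns to gender gaps and aggregates, and Section~\ref{sec:concl} concludes. Proofs are in the appendices.

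\section{Identification Setup}\label{sec:setup}

\paragraph{Potential outcomes.}
Let $D$ be the age at first birth, and call the people with $D=d$ cohort $d$. Let $Y_a\ge0$ be earnings at age $a$, and let $Y_a(\infty)$ be earnings had the person remained childless. Until Section~\ref{sec:agg}, everything is conditional on gender. One may also condition on covariates such as year of birth. Define
\[
M(d,a)=\E[Y_a(\infty)\mid D=d],
\]
which I take to be finite and positive.

\paragraph{Causal estimands.}
The normalized effect of parenthood is
\[
\theta(d,a)=\frac{\E[Y_a\mid D=d]}{M(d,a)}-1,
\]
and the child penalty is its value for women minus its value for men. The task is therefore to learn $M(d,a)$ for $a\ge d$.

\begin{assNA}[No Anticipation]
$M(d,a)=\E[Y_a\mid D=d]$ whenever $a<d$.
\end{assNA}

\noindent
Cohorts range from $d_0$ to $d_1$ and ages from $a_0$ to $a_1$, where $a_0<d_0\le a_1<d_1$. They are integers until Section~\ref{sec:point}. A cell $(d,a)$ is \emph{observed} if $a<d$ and \emph{missing} otherwise. The missing cells form the upper right corner of $M$. Anticipation of known length is handled by dating treatment earlier.

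\paragraph{Minors.}
For increasing lists $I$ of cohorts and $J$ of ages, $M(I,J)$ is the corresponding submatrix and $M[I;J]$ is its determinant. I write $\rng{i}{j}$ for the list $i,i+1,\dots,j$. A minor is \emph{contiguous} if both lists are consecutive. A matrix, or a function of two real variables, is \emph{totally nonnegative of order $R$}, written $\TN_R$, if all its minors of size at most $R$ are nonnegative. The value $R=\infty$ is allowed.

\section{Ordered Selection into Parenthood}\label{sec:os}

\begin{assOS}[Ordered Selection]
$M$ is $\TN_R$.
\end{assOS}

\noindent
The assumption is unaffected by multiplying a row or a column by a positive number. It thus places no restriction on selection in earnings levels or on the common age profile. It is also unaffected by increasing changes of the scales on which ages and cohorts are measured.

\subsection{Theoretical Argument}

Let $U$ be a latent scalar type with an arbitrary distribution. Let $p(d\mid u)$ be the probability, or density, of a first birth at age $d$ for type $u$.

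\begin{proposition}\label{prop:primitives}
Suppose $\E[Y_a(\infty)\mid U,D]=h(U,a)$. If $p(d\mid u)$ is $\TN_R$ in $(d,u)$ and $h(u,a)$ is $\TN_R$ in $(u,a)$, then OS$(R)$ holds. Conversely, every $\TN_R$ matrix with positive entries arises in this way.
\end{proposition}

\noindent
The following specifications satisfy both conditions with $R=\infty$. Their component functions may be unknown, and the serial dependence of earnings given $U$ is unrestricted.

\paragraph{Timing.}
One family is $p(d\mid u)=c(d)\,\tilde c(u)\exp\{\phi(d)v(u)\}$ with $\phi$ and $v$ nondecreasing. It includes proportional hazards in which higher types have a lower birth hazard. It also includes logit choice of the birth age when the value of delay is $\phi(d)v(u)$ plus a common term. A second family makes $D$ a nondecreasing function of $v(U)+\xi$, where the independent shock $\xi$ is normal, logistic, extreme value, or identically zero (Karlin 1968, ch.~7).

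\paragraph{Earnings.}
Let $h(u,a)=A(u)B(a)F(\tilde v(u)\psi(a))$, where $A,B>0$, the functions $\tilde v,\psi\ge0$ are nondecreasing, and $F$ is a power series with nonnegative coefficients. The choice $F(t)=1+t$ gives heterogeneous trends in levels, and $F=\exp$ gives heterogeneous growth rates. The latter includes the Mincer profile $\log h=c(u)+\beta(a-u)-\gamma(a-u)^2$ with $\gamma>0$, in which higher types start work later and their earnings flatten later.

\subsection{Interpretation and Validation}

OS(2) says that proportional earnings growth is weakly faster in later cohorts. This is the direction of selection argued for by Leventer (2026). To interpret OS(3), measure the local violation of proportional parallel trends by
\[
\gamma(d,a)=M(d,a-1)M(d+1,a)-M(d,a)M(d+1,a-1).
\]
If these violations are positive, the contiguous $3\times3$ minors are nonnegative exactly when
\[
\gamma(d,a)\le \gamma(d,a-1)\,\frac{\gamma(d+1,a)}{\gamma(d+1,a-1)};
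\]
see identity \eqref{eq:dj} below. In words, a violation is no larger than a proportional DID on the neighboring violations predicts. More generally, a model with $r$ factors sets the minors of size $r+1$ to zero, whereas OS($r+1$) lets them be positive.

The assumption is refutable, since it signs every minor formed from observed cells. It can fail if the type has several unrelated dimensions, or if births respond to transitory earnings shocks.

Call a $\TN_R$ matrix that agrees with $M$ on the observed cells a \emph{completion of order $R$}. These completions are the identified set for $M$ under NA and OS($R$), with zero entries admitted as a boundary case. Indeed, a completion $M'$ is rationalized by setting $Y_a(\infty)=Y_a$ for $a<D$ and $Y_a(\infty)=M'(D,a)$ for $a\ge D$.

\section{Sharp Bounds on the Child Penalty}\label{sec:bounds}

\subsection{Sequential Imputation}

The source of the two-sided bounds is the following form of the Schur complement identity.

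\begin{lemma}\label{lem:schur}
Let $I$ be a list of $r$ cohorts later than $d$, and let $J$ be a list of $r$ ages earlier than $a$, with $M[I;J]\ne0$. Then
\[
M(d,a)-M(d,J)\,M(I,J)^{-1}M(I,a)=(-1)^r\,\frac{M[d,I;\,J,a]}{M[I;J]}.
\]
\end{lemma}

\noindent
The left side is the error of an $r$-factor imputation. The sign $(-1)^r$ appears because the controls are \emph{later} cohorts while the baseline ages are \emph{earlier} ages.

To exhaust the information in the data, the imputation must advance one year at a time. Fix $r$ with $1\le r\le\bar r=\min\{d_0-a_0,\ d_1-a_1\}$. For each age $s\in\rng{d_0}{a_1}$, choose $b_{s,1},\dots,b_{s,r}$ to fit the $r$ nearest cohorts that are still childless:
\begin{equation}\label{eq:b}
M(i,s)=\sum_{l=1}^r b_{s,l}\,M(i,s-l),\qquad i=s+1,\dots,s+r.
\end{equation}
These equations involve only observed cells. Define the descriptive estimand $\delta_r$ to equal $M$ on observed cells, and on missing cells set
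\begin{equation}\label{eq:delta}
\delta_r(d,s)=\sum_{l=1}^r b_{s,l}\,\delta_r(d,s-l).
\end{equation}
For $r=1$ this is a chained proportional DID,
\[
\delta_1(d,a)=M(d,d-1)\prod_{s=d}^a\frac{M(s+1,s)}{M(s+1,s-1)}.
\]
Let $\delta_0$ equal $M$ on observed cells and zero on missing cells.

Call $\delta_r$ \emph{regular} if each system \eqref{eq:b} has a unique solution and all contiguous minors of $\delta_r$ of size at most $r$ are positive. Regularity is a property of the observed data. Both $\delta_0$ and $\delta_1$ are always regular.

\subsection{The Bounds}

Let $w(a,s)$ be the response of recursion \eqref{eq:delta} at age $a$ to a unit impulse at age $s$. That is, $w(t,s)=0$ for $t<s$, $w(s,s)=1$, and $w(t,s)=\sum_l b_{t,l}w(t-l,s)$ for $t>s$.

\begin{theorem}\label{thm:bounds}
Let $1\le r\le\bar r$, and assume NA and OS$(r+1)$.
\begin{enumerate}
\item[(i)] If $\delta_r$ is regular, then at every missing cell
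\begin{equation}\label{eq:bias}
M(d,a)-\delta_r(d,a)=(-1)^r\sum_{s=d}^a w(a,s)\,
\frac{M[d,\rng{(s+1)}{(s+r)};\ \rng{(s-r)}{s}]}{M[\rng{(s+1)}{(s+r)};\ \rng{(s-r)}{(s-1)}]},
\end{equation}
and every weight $w(a,s)$ is positive. Hence $M\le\delta_r$ if $r$ is odd, and $M\ge\delta_r$ if $r$ is even.
\item[(ii)] Suppose the contiguous minors of size at most $r+1$ formed from observed cells are positive. Each of $\delta_{r-1}$ and $\delta_r$ that is regular is itself a completion of order $r+1$.
\end{enumerate}
When the hypothesis of (ii) holds and both imputations are regular, they are therefore the entrywise least and greatest elements of the identified set.
\end{theorem}

\noindent
The proof is in Appendix~\ref{app:bounds}. The coefficients $b_{s,l}$ have mixed signs, so it is not obvious that the one-year errors of Lemma~\ref{lem:schur} keep their sign as they accumulate. They do because each weight $w(a,s)$ is a ratio of two minors of $\delta_r$.

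Formula \eqref{eq:bias} is an identity and does not rely on ordered selection. It therefore also measures the cost of a violation. If the $s$th ratio may be as low as $-c_s$, the bound moves outward by at most $\sum_s w(a,s)c_s$.

At order three, the lowest order with a nontrivial lower bound, regularity can be dispensed with.

\begin{corollary}\label{cor:three}
Let $\bar r\ge2$, and assume NA and OS$(3)$. Suppose the contiguous minors of size at most three formed from observed cells are positive. For a missing cell $(d,a)$, the sharp upper bound on $M(d,a)$ is $\delta_1(d,a)$. The sharp lower bound is $\delta_2(d,a)$ if $\delta_2(i,j)>0$ for all $d\le i\le j\le a$, and is zero otherwise.
\end{corollary}

\subsection{The Width of the Bounds}

When adjacent cohorts are similar, regularity holds and each added factor reduces the error by an order of magnitude. Let $\lambda>0$ measure how much cohorts differ.

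\begin{proposition}\label{prop:width}
Let $M(d,a)=A_d\,H(\lambda v_d,a)$, with $A_d>0$ and $v_d$ strictly increasing, and let $1\le r\le\bar r$. Suppose each $H(\cdot,a)$ is $r$ times continuously differentiable near zero. Suppose also that, for each $k\le r$ and each run $J$ of $k$ consecutive ages, the matrix $(\partial_u^{\,i}H(0,a))_{0\le i<k,\ a\in J}$ has positive determinant. Then $\delta_r$ is regular for all small $\lambda$, and $\delta_r/M=1+O(\lambda^r)$ in every cell.
\end{proposition}

\noindent
Table~\ref{tab:example} gives population values for $M(d,a)=A_dB_a\exp(\lambda da)$, which is the Mincer example when the age of labor market entry is a linear function of $D$. The first row is the proportional $2\times2$ DID, which imputes $M(d,d-1)M(a+1,a)/M(a+1,d-1)$. I set $\lambda=0.006$ so that its error after five years is 24\%. This is the size of the violation in an illustrative calculation of Leventer (2026) for the additive DID. The other rows follow from \eqref{eq:delta}, in which here $1-\sum_l b_{s,l}z^l=\prod_{i=1}^r(1-e^{\lambda(s+i)}z)$ when $B_a=1$. All three imputations are regular. Under OS(4), the sharp bounds after five years lie 0.99\% below and 0.07\% above the truth.

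\begin{table}[ht]
\centering
\begin{tabular}{lrrrrrr}
\toprule
Years since birth & 0 & 1 & 2 & 3 & 4 & 5\\
\midrule
Proportional $2\times2$ DID & 0.60 & 2.43 & 5.55 & 10.08 & 16.18 & 24.11\\
$\delta_1$ (upper bound) & 0.60 & 1.82 & 3.67 & 6.18 & 9.42 & 13.43\\
$\delta_2$ (lower bound) & $-0.01$ & $-0.04$ & $-0.11$ & $-0.26$ & $-0.54$ & $-0.99$\\
$\delta_3$ (upper bound) & 0.00 & 0.00 & 0.00 & 0.01 & 0.03 & 0.07\\
\bottomrule
\end{tabular}
\caption{Percentage Error in Imputed Counterfactual Earnings. \textit{Notes:} Population values for $M(d,a)=A_dB_a\exp(0.006\,da)$, without sampling error.}\label{tab:example}
\end{table}

\section{Point Identification of the Child Penalty}\label{sec:point}

\subsection{Identification}

Now let $d\in[d_0,d_1]$ and $a\in[a_0,a_1]$ vary continuously. Call $M$ \emph{rich} if
\[
M(d,a)=A(d)\,B(a)\,K(\phi(d),\psi(a)),
\]
where the components satisfy three conditions:
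\begin{itemize}
\item $A$ and $B$ are positive, and $\phi$ and $\psi$ are continuous and strictly increasing;
\item $K$ is real-analytic on a neighborhood of the rectangle $Q=\phi([d_0,d_1])\times\psi([a_0,a_1])$;
\item $K$ has infinite rank on $Q$, that is, it is not a finite sum of products $f(x)g(y)$.
\end{itemize}
None of these functions needs to be known.

For example, combine the first timing family of Section~\ref{sec:os} with $F=\exp$. Let $\phi$ and $\psi$ be as above, let $v$ and $\tilde v$ be bounded and strictly increasing, and let $U$ take infinitely many values. Then $K(x,y)=\int\exp\{xv(u)+y\tilde v(u)\}\,d\nu(u)$ for a finite measure $\nu$ with infinite support. This function is entire and all its minors are positive, so $M$ is rich. If instead $U=D$, with $\tilde v$ continuous, then $K(x,y)=e^{xy}$ and $M$ is again rich.

\begin{theorem}\label{thm:point}
Suppose $M$ is rich and satisfies OS$(\infty)$, and fix any $\varepsilon>0$. Let $M'$ be a $\TN_\infty$ function such that $M'(d,a)=M(d,a)$ whenever $d>d_1-\varepsilon$ or $a<a_0+\varepsilon$. Then $M'=M$ everywhere. The same holds if $M'$ is defined only on the product of a dense set of cohorts and a dense set of ages.

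In particular, under NA and OS$(\infty)$, if $M$ is rich then $\theta(d,a)$ is point identified for every cohort and age.
\end{theorem}

\noindent
The proof is in Appendix~\ref{app:point}. Suppose the two functions differ, and take a point of disagreement that is almost as close as possible to the lower left corner. Just below it and just to its left, the functions agree. Lemma~\ref{lem:schur} then traps $M'$ at that point between imputations of odd and even order that are computed from $M$. If the cohorts and ages are chosen to maximize the determinant being inverted, these imputations converge to $M$.

The competitor $M'$ is not assumed to be analytic, or even continuous. The theorem also uses NA only at the youngest ages and for the latest cohorts. Anticipation effects in the remaining cells are thus identified along with the penalty.

Two limits of the result are unavoidable. First, nothing is learned at ages $a\ge d_1$, because a column with no observed entry can be rescaled freely. Second, infinite rank cannot simply be dropped. If $M=1$ on all observed cells, then $\min\{1,e^{-c(a-d)}\}$ is a $\TN_\infty$ completion for every $c\ge0$. Under ordered selection, then, perfectly parallel pre-trends give only an upper bound. The lower bound draws its information from the pattern of pre-birth violations.

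\subsection{Estimation and Inference}

On a fixed grid, a regular $\delta_r$ is a smooth function of finitely many cohort means. Its sample analog is asymptotically normal by the delta method, given finite second moments. This approximation may be poor when the inverted minors are small, as they tend to be at high orders. The following procedure does not depend on it.

Take $n$ independent individuals with $0\le Y_a\le\bar Y$. Partition the cohorts into finitely many intervals, called bins, and choose finitely many ages. For a union $I$ of consecutive bins, put
\[
\mu(I,a)=\E[Y_a(\infty)1_{\{D\in I\}}].
\]
Call $(I,a)$ observed if every cohort in $I$ exceeds $a$, and let $N$ be the number of observed pairs. Consider all $\TN_R$ arrays $\mu'$ indexed by bins and ages, extended to unions of bins by addition. Keep those that, at every observed pair, lie within
\[
t_n=\bar Y\sqrt{\log(2N/\alpha)/(2n)}
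\]
of the sample mean of $Y_a1_{\{D\in I\}}$. For a target $(I^*,a^*)$, let $C_n$ be the set of values $\mu'(I^*,a^*)$ of the arrays kept.

\begin{theorem}\label{thm:inference}
Assume NA and OS$(R)$.
\begin{enumerate}
\item[(i)] For every $n$ and every grid, $\Pr\{\mu(I^*,a^*)\in C_n\}\ge1-\alpha$.
\item[(ii)] Let $R=\infty$, let $M$ be rich, and let every nondegenerate interval of cohorts have positive probability. Suppose the grids are nested, contain the target and the age $a_0$, have mesh tending to zero in both directions, and satisfy $\log N=o(n)$. Then $\sup_{c\in C_n}|c-\mu(I^*,a^*)|\to0$ in probability.
\end{enumerate}
\end{theorem}

\noindent
The normalized effect for the target group is $\E[Y_{a^*}1_{\{D\in I^*\}}]/\mu(I^*,a^*)-1$. A confidence set for it follows by combining $C_n$ with an interval for the numerator. No bound on derivatives enters the procedure. Computing $C_n$ is a polynomial optimization problem, and I make no claim about its complexity or about the rate in (ii).

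\section{Gender Gaps and Aggregation}\label{sec:agg}

Return to the integer grid and restore the gender index $g\in\{f,m\}$. Suppose Theorem~\ref{thm:bounds} gives positive sharp bounds $\underline M_g\le M_g\le\overline M_g$ for each gender, and let $y_g$ be mean realized earnings in a given missing cell. Ordered selection imposes no restriction across genders. The sharp bounds on the child penalty are therefore
\[
\frac{y_f}{\overline M_f}-\frac{y_m}{\underline M_m}
\ \le\ \theta_f-\theta_m\ \le\
\frac{y_f}{\underline M_f}-\frac{y_m}{\overline M_m}.
\]
Likewise, the counterfactual gender earnings ratio has sharp bounds $\underline M_f/\overline M_m$ and $\overline M_f/\underline M_m$. Leventer's normalized triple differences assumption neither implies nor is implied by ordered selection. It delivers a value for this ratio, which can now be checked against the bounds in post-birth cells.

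A single completion attains each bound in all cells at once. Hence any average of penalties across cohorts and horizons, with nonnegative identified weights, is sharply bounded by the same average of the cell-level bounds. In the setting of Theorem~\ref{thm:point}, all these quantities are point identified.

\section{Conclusion}\label{sec:concl}

Selection into the timing of parenthood invalidates parallel trends, but when it is ordered it also restricts counterfactual earnings from both sides. It yields explicit sharp bounds on the child penalty with annual data, and point identification in continuous time when the earnings profile is rich. The arguments apply to any staggered treatment with a nonnegative outcome.

Several questions remain. I have not characterized the sharp bounds beyond order three when regularity fails, or for orders above $\bar r+1$ on a finite grid. I also do not know how far analyticity can be weakened. Finally, the paper contains no empirical application. Whether the minors of size three and four are positive in register data, and how precisely they can be estimated, will determine how many orders are usable in practice.

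\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Anteneh, Z. (2026). Beyond parallel trends in staggered difference-in-differences: Identification under higher-order parallelism. arXiv:2606.17977.

Arkhangelsky, D., and Samkov, A. (2024). Sequential synthetic difference in differences. arXiv:2404.00164.

Bach, P., Chernozhukov, V., Klaassen, S., Kueck, J., Mattes, M., and Spindler, M. (2026). Sensitivity analysis for treatment effect varieties with application to difference-in-differences. arXiv:2612.31299.

Bensnes, S., Huitfeldt, I., and Leuven, E. (2023). Reconciling estimates of the long-term earnings effect of fertility. IZA Discussion Paper.

Callaway, B., and Tsyawo, E. S. (2023). Treatment effects in staggered adoption designs with non-parallel trends. arXiv:2308.02899.

Demanet, L., and Townsend, A. (2019). Stable extrapolation of analytic functions. \emph{Foundations of Computational Mathematics}, 19.

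Ding, P., and Li, F. (2019). A bracketing relationship between difference-in-differences and lagged-dependent-variable adjustment. \emph{Political Analysis}, 27.

Fallat, S. M., Johnson, C. R., and Smith, R. L. (2000). The general totally positive matrix completion problem with few unspecified entries. \emph{Electronic Journal of Linear Algebra}, 7.

Goreinov, S. A., and Tyrtyshnikov, E. E. (2001). The maximal-volume concept in approximation by low-rank matrices. \emph{Contemporary Mathematics}, 280.

Ishimaru, S. (2026). Estimating treatment effects in panel data without parallel trends. arXiv:2601.08281.

Karlin, S. (1968). \emph{Total Positivity}, Vol.~I. Stanford University Press.

Kleven, H., Landais, C., and S{\o}gaard, J. E. (2019). Children and gender inequality: Evidence from Denmark. \emph{American Economic Journal: Applied Economics}, 11.

Leventer, D. (2026). Identification of child penalties. arXiv:2602.07486.

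Lundborg, P., Plug, E., and Rasmussen, A. W. (2024). Is there really a child penalty in the long run? New evidence from IVF treatments. IZA Discussion Paper.

Manski, C. F., and Pepper, J. V. (2018). How do right-to-carry laws affect crime rates? Coping with ambiguity using bounded-variation assumptions. \emph{Review of Economics and Statistics}, 100.

Melentyeva, V., and Riedel, L. (2023). Child penalty estimation and mothers' age at first birth. ECONtribute Discussion Paper.

Micchelli, C. A., and Pinkus, A. (1977). Best mean approximation to a 2-dimensional kernel by tensor products. \emph{Bulletin of the American Mathematical Society}, 83.

Rambachan, A., and Roth, J. (2023). A more credible approach to parallel trends. \emph{Review of Economic Studies}, 90.

Waghmare, K. G., and Panaretos, V. M. (2023). The positive-definite completion problem. arXiv:2309.10143.

Ye, T., Keele, L., Hasegawa, R., and Small, D. S. (2024). A negative correlation strategy for bracketing in difference-in-differences. \emph{Journal of the American Statistical Association}, 119.

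\endgroup

\appendix

\section{Minors}\label{app:minors}

I use three classical facts (Karlin 1968, chs.~0--2).

\paragraph{Composition.} If $P(d,u)$ and $h(u,a)$ are $\TN_R$, then so is $\int P(d,u)h(u,a)\,d\nu(u)$ for any $\sigma$-finite measure $\nu$ for which the integrals are finite. Summing or integrating rows over disjoint intervals also preserves $\TN_R$.

\paragraph{Fekete's criterion.} If all contiguous minors of a matrix of size at most $R$ are positive, then all its minors of size at most $R$ are positive.

\paragraph{The Desnanot--Jacobi identity.} For a given matrix, let $\tau_k(i,j)$ be the contiguous minor with rows $\rng{i}{(i+k-1)}$ and columns $\rng{(j-k+1)}{j}$. Its upper right cell is $(i,j)$. With $\tau_0=1$,
\begin{equation}\label{eq:dj}
\tau_{k+1}(i,j)\,\tau_{k-1}(i+1,j-1)=\tau_k(i,j-1)\,\tau_k(i+1,j)-\tau_k(i,j)\,\tau_k(i+1,j-1).
\end{equation}
Note also that $\tau_k(i,j)$ is affine in the $(i,j)$ entry, with slope $(-1)^{k-1}\tau_{k-1}(i+1,j-1)$.

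\begin{proof}[Proof of Proposition~\ref{prop:primitives}]
Let $\nu$ be the distribution of $U$. Up to a positive factor depending only on $d$, $M(d,a)$ equals $\int p(d\mid u)h(u,a)\,d\nu(u)$. Apply composition. For the converse, take $U=D$ and $h=M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:schur}]
In the matrix with rows $(d,I)$ and columns $(J,a)$, move the last column to the front. This multiplies the determinant by $(-1)^r$. The resulting determinant is $M[I;J]$ times the Schur complement of $M(I,J)$, which is the left side of the claim.
\end{proof}

\section{Sharp Bounds}\label{app:bounds}

By \eqref{eq:b} and \eqref{eq:delta}, for each $s\in\rng{d_0}{a_1}$,
\begin{equation}\label{eq:allrows}
\delta_r(i,s)=\sum_{l=1}^r b_{s,l}\,\delta_r(i,s-l)\qquad\text{for all } i\le s+r.
\end{equation}
Hence the minor $\tau_{r+1}(i,j)$ of $\delta_r$ vanishes at every missing cell $(i,j)$. This minor fits inside the grid because $r\le\bar r$.

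\begin{proof}[Proof of Theorem~\ref{thm:bounds}(i)]
Fix $d$. For $s\ge d$ let $u_s=M(d,s)-\sum_l b_{s,l}M(d,s-l)$. Apply Lemma~\ref{lem:schur} with $I=\rng{(s+1)}{(s+r)}$ and $J=\rng{(s-r)}{(s-1)}$. It shows that $u_s$ is $(-1)^r$ times the $s$th ratio in \eqref{eq:bias}. The error $x_s=M(d,s)-\delta_r(d,s)$ is zero for $s<d$, and it satisfies $x_s=\sum_l b_{s,l}x_{s-l}+u_s$ for $s\ge d$. By linearity, $x_a=\sum_{s=d}^a w(a,s)u_s$, which is \eqref{eq:bias}.

To sign the weights, fix $s\ge d$ and put $I_0=\rng{d}{(d+r-1)}$. For $t\ge s-r+1$ consider
\[
z_t=\frac{\delta_r[I_0;\ \rng{(s-r+1)}{(s-1)},\,t]}{\delta_r[I_0;\ \rng{(s-r+1)}{s}]},
\]
where column $t$ is placed last in the numerator. The denominator is positive by regularity. We have $z_t=0$ for $s-r<t<s$, because a column is repeated, and $z_s=1$. As a function of $t$, $z_t$ is a linear combination of the rows of $\delta_r$ indexed by $I_0$. By \eqref{eq:allrows}, each of these rows satisfies the recursion at every age $t>s$. So $z_t$ has the same $r$ initial values and the same recursion as $w(t,s)$, and $w(a,s)=z_a$. For $a\ge s$, the numerator of $z_a$ is a minor of $\delta_r$ of size $r$ with columns in increasing order. It is positive by regularity and Fekete's criterion.

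Finally, the numerators in \eqref{eq:bias} are nonnegative by OS($r+1$). The denominators are contiguous minors formed from observed cells, so they are positive by regularity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}(ii)]
A contiguous minor contains a missing cell if and only if its upper right cell is missing. I fill the missing cells in increasing order of $j-i$. When cell $(i,j)$ is reached, all other entries of the minors $\tau_k(i,j)$, $k\le r+1$, are already set. Fix a small $\varepsilon>0$.

\emph{Construction A, for regular $\delta_r$.} Choose each missing entry so that $\tau_{r+1}(i,j)=\varepsilon$. I claim that this is possible for small $\varepsilon$, and that the entries converge to those of $\delta_r$ as $\varepsilon\to0$. Argue by induction over cells. The slope of $\tau_{r+1}(i,j)$ in the entry is $\pm\tau_r(i+1,j-1)$, which converges to a nonzero minor of $\delta_r$. The entry therefore converges to the unique value at which the limiting $\tau_{r+1}(i,j)$ is zero, and that value is $\delta_r(i,j)$. By regularity and continuity, all contiguous minors of size at most $r$ are positive for small $\varepsilon$. Those of size $r+1$ are positive by hypothesis or by construction.

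\emph{Construction B, for regular $\delta_{r-1}$.} Choose each missing entry so that
\[
\tau_r(i,j)=\min\Big\{\varepsilon,\ \frac{\tau_r(i,j-1)\,\tau_r(i+1,j)}{2\,\tau_r(i+1,j-1)}\Big\}.
\]
The three minors on the right are positive, by hypothesis or by earlier steps, so $0<\tau_r(i,j)\le\varepsilon$. The induction used for Construction A shows that the choice is possible for small $\varepsilon$ and that the entries converge to those of $\delta_{r-1}$. Hence the contiguous minors of size less than $r$ are positive for small $\varepsilon$. Identity \eqref{eq:dj} with $k=r$ then gives $\tau_{r+1}(i,j)>0$.

In both constructions, Fekete's criterion shows that the filled matrix is $\TN_{r+1}$. Its limit is then $\TN_{r+1}$ as well, which proves (ii).

For the final statement of the theorem, note that the proof of (i) applies to any completion of order $r+1$ in place of $M$, at both orders $r$ and $r-1$. The bound $\delta_0\le M$ is trivial.
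\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
The upper bound and its sharpness follow from Theorem~\ref{thm:bounds}, since $\delta_1$ is regular. Let $T(d,a)=\{(i,j):d\le i\le j\le a\}$. I begin with two observations.

First, $\delta_2$ has $\tau_3=0$ at missing cells. So \eqref{eq:dj} gives $\tau_2(i,j)\tau_2(i+1,j-1)=\tau_2(i,j-1)\tau_2(i+1,j)$ there. By induction, all contiguous $2\times2$ minors of $\delta_2$ are positive.

Second, suppose the cells weakly below and to the left of a missing cell $(i,j)$, other than that cell, have been filled with all contiguous minors of size at most three positive. Then $(i,j)$ can be filled so that this remains true. Take the entry slightly below the positive value at which $\tau_2(i,j)$ vanishes. Then $\tau_1(i,j)>0$, $\tau_2(i,j)$ is positive and small, and $\tau_3(i,j)>0$ by \eqref{eq:dj}. Repeating this step extends the filling to a completion of order three.

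Suppose $\delta_2>0$ on $T(d,a)$. Then $\delta_2$ is regular on the subgrid of cohorts from $d$ onward and ages up to $a$. Theorem~\ref{thm:bounds}(i) on this subgrid gives $M(d,a)\ge\delta_2(d,a)$. Construction A on $T(d,a)$, extended by the second observation, approaches this bound.

Otherwise, choose $(p,q)\in T(d,a)$ with $\delta_2(p,q)\le0$ and $q-p$ minimal. Use Construction A on the other cells of $T(p,q)$, where $\delta_2>0$. The minor $\tau_3(p,q)$ is increasing in the $(p,q)$ entry and vanishes at some value $t_\varepsilon$, with $t_\varepsilon\to\delta_2(p,q)\le0$. Set the entry to $\max\{t_\varepsilon,0\}+\varepsilon$. It is positive and tends to zero, and $\tau_3(p,q)>0$. Also $\tau_2(p,q)>0$ for small $\varepsilon$, because the neighboring entries have positive limits. Extend to a completion $M'$. Two of its $2\times2$ minors give
\[
M'(d,a)\le M'(p,q)\,\frac{M(d,a_0)}{M(p,a_0)}\,\frac{M(d_1,a)}{M(d_1,q)},
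\]
and the right side tends to zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:width}]
Rescaling a row of $M$ rescales the same row of $\delta_r$, so take $A_d=1$. Consider a contiguous block of $M$ of size $k\le r$. By Newton's interpolation formula it equals $L\,\mathrm{diag}(1,\lambda,\dots,\lambda^{k-1})\,W_\lambda$. Here $L$ is lower triangular with positive diagonal and does not depend on $\lambda$. The rows of $W_\lambda$ are the divided differences of $H$ in $u$ of orders $0,\dots,k-1$. As $\lambda\to0$, $W_\lambda$ converges to $(\partial_u^{\,i}H(0,a)/i!)$, which has positive determinant. So the block has positive determinant for small $\lambda$, and its inverse is $O(\lambda^{1-k})$.

Taking divided differences on both sides of \eqref{eq:b} shows in the same way that the $b_{s,l}$ are bounded. The function $u\mapsto H(u,s)-\sum_l b_{s,l}H(u,s-l)$ thus has a bounded $r$th derivative near zero. It vanishes at the $r$ points $\lambda v_{s+1},\dots,\lambda v_{s+r}$, so its value at $\lambda v_d$ is $O(\lambda^r)$. This value is the residual $u_s$ in the proof of Theorem~\ref{thm:bounds}(i). The weights $w(a,s)$ are bounded, so $\delta_r-M=O(\lambda^r)$. Also $M(d,a)\to H(0,a)>0$, which gives the stated ratio.

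Replacing a contiguous block of $M$ of size $k\le r$ by that of $\delta_r$ multiplies its determinant by $1+O(\lambda^{r+1-k})$, which tends to one. Hence $\delta_r$ is regular for small $\lambda$.
\end{proof}

\section{Point Identification}\label{app:point}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Divide $M'$ by $A(d)B(a)$ and change variables to $x=\phi(d)$ and $y=\psi(a)$. This gives a $\TN_\infty$ function $K'$ on a product of dense subsets of the sides of $Q=[x_0,x_1]\times[y_0,y_1]$. The function $K$ is also $\TN_\infty$ on $Q$. By compactness, there are $\ell>0$ and $C<\infty$ with two properties:
\begin{enumerate}
\item[(a)] $K'=K$ whenever $x\ge x_1-\ell$ or $y\le y_0+\ell$.
\item[(b)] Around each point of $Q$, $K$ extends holomorphically to a neighborhood of the closed polydisc of radius $4\ell$, and is bounded by $C$ on that polydisc.
\end{enumerate}

\emph{Step 1: a first point of disagreement.} Suppose $Z=\{K'\ne K\}$ is not empty. Let $z_0=\inf_Z(y-x)$ and $\eta=\ell/100$. Choose $(x^*,y^*)\in Z$ with $y^*-x^*<z_0+\eta$, and put
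\[
\mathcal X=[x^*+\eta,\ x^*+\ell],\qquad \mathcal Y=[y^*-\ell,\ y^*-\eta].
\]
By (a), $\mathcal X\times\mathcal Y\subset Q$. Every point of $(\{x^*\}\cup\mathcal X)\times(\mathcal Y\cup\{y^*\})$ other than $(x^*,y^*)$ has $y-x<z_0$. So $K'=K$ at all such points where $K'$ is defined.

\emph{Step 2: alternating bounds.} Let $V_r$ be the maximum of $K[I;J]$ over lists $I\subset\mathcal X$ and $J\subset\mathcal Y$ of length $r$. If $V_r$ were zero, the analytic function $\det(K(x_i,y_j))_{i,j\le r}$ would vanish on an open set. It would then vanish for all choices of points in $Q$, and $K$ would have finite rank. Hence $V_r>0$ for all $r$.

Let $(I_r,J_r)$ attain $V_r$. Put $S_r=K(I_r,J_r)$ and $\sigma_r=V_r/V_{r-1}$, with $V_0=1$. Define
\[
E_r(x,y)=K(x,y)-K(x,J_r)\,S_r^{-1}K(I_r,y).
\]
Apply Lemma~\ref{lem:schur} to $K'$ at $(x^*,y^*)$, with lists in $\mathcal X$ and $\mathcal Y$ that belong to the domain of $K'$ and converge to $I_r$ and $J_r$. By Step 1, the imputation involves only values of the continuous function $K$. In the limit,
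\begin{equation}\label{eq:trap}
(-1)^r\big\{K'(x^*,y^*)-K(x^*,y^*)+E_r(x^*,y^*)\big\}\ge0\qquad\text{for all } r.
\end{equation}
It remains to show that $E_r(x^*,y^*)\to0$. Then \eqref{eq:trap}, along even and odd $r$, gives $K'(x^*,y^*)=K(x^*,y^*)$, a contradiction.

\emph{Step 3: the error on $\mathcal X\times\mathcal Y$.} On this set, $|E_r|$ is the absolute value of a determinant of size $r+1$ divided by $V_r$. Also, by Cramer's rule, each entry of $S_r^{-1}$ is a determinant of size $r-1$ divided by $V_r$, up to sign. Therefore
\begin{equation}\label{eq:maxvol}
\sup_{\mathcal X\times\mathcal Y}|E_r|\le\sigma_{r+1},\qquad \max_{i,j}|(S_r^{-1})_{ij}|\le1/\sigma_r.
\end{equation}
Suppose $K$ is uniformly within $t$ of a function of rank less than $r$ on $\mathcal X\times\mathcal Y$. Then $S_r-\Delta$ is singular for some matrix $\Delta$ with entries at most $t$ in absolute value. In the maximum row sum norm, $1\le\|S_r^{-1}\Delta\|\le r^2t/\sigma_r$. So $\sigma_r\le r^2t$.

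I use this twice, for $r\ge2$. First, $K-E_{r-1}$ has rank at most $r-1$, and by \eqref{eq:maxvol} it is within $\sigma_r$ of $K$. Second, the Taylor polynomial of $K$ in $x$ about $x^*$, of degree $r-2$, has rank at most $r-1$. By (b) and Cauchy's estimates, it is within $C\sum_{j\ge r-1}4^{-j}\le6C4^{-r}$ of $K$. These give
\begin{equation}\label{eq:sigma}
\sigma_{r+1}\le(r+1)^2\sigma_r,\qquad \sigma_r\le6Cr^24^{-r}.
\end{equation}

\emph{Step 4: extrapolation to $(x^*,y^*)$.} Take $r$ large enough that $\sigma_r<1$. Below, $C_1$ and $C_2$ do not depend on $r$. By (b) and \eqref{eq:maxvol}, $E_r$ is holomorphic on the polydisc of radius $4\ell$ about $(x^*,y^*)$. It is bounded there by $C+r^2C^2/\sigma_r\le C_1r^2/\sigma_r$.

Let $m$ be the least integer with $4^{-m}\le\sigma_r^2$, so that $4^m<4\sigma_r^{-2}$. Let $P$ consist of the terms of the Taylor series of $E_r$ about $(x^*,y^*)$ that have degree less than $m$ in each variable. Then $P(x^*,y^*)=E_r(x^*,y^*)$. On $\mathcal X\times\mathcal Y$, Cauchy's estimates give
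\[
|E_r-P|\le\frac{C_1r^2}{\sigma_r}\cdot2\sum_{i\ge m}4^{-i}\sum_{j\ge0}4^{-j}\le4C_1r^2\sigma_r.
\]
Together with \eqref{eq:maxvol} and \eqref{eq:sigma}, this yields $|P|\le C_2r^2\sigma_r$ on $\mathcal X\times\mathcal Y$.

By Chebyshev's extremal inequality, a polynomial of degree at most $m$ that is bounded by one on $[-1,1]$ is bounded by $(t+\sqrt{t^2-1})^m$ at the points $\pm t$, for $t>1$. Rescaling $\mathcal X$ or $\mathcal Y$ to $[-1,1]$ places $x^*$ or $y^*$ at distance $t=(\ell+\eta)/(\ell-\eta)=101/99$ from the origin. For this value, $t+\sqrt{t^2-1}=11/9$. Apply the inequality in each variable in turn, and note that $(11/9)^2<4^{1/3}$. The result is
\[
|E_r(x^*,y^*)|\le4^{m/3}\,C_2r^2\sigma_r\le4^{1/3}C_2\,r^2\sigma_r^{1/3}.
\]
By \eqref{eq:sigma}, the right side tends to zero. This proves $M'=M$.

For the last statement of the theorem, take $\varepsilon<\min\{d_0-a_0,\ d_1-a_1\}$. Every cell with $d>d_1-\varepsilon$ or $a<a_0+\varepsilon$ is then observed.
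\end{proof}

\section{Inference}

\begin{proof}[Proof of Theorem~\ref{thm:inference}]
(i) The true array $\mu$ is obtained by integrating the rows of $M$ over disjoint intervals, so it is $\TN_R$. By NA, Hoeffding's inequality and a union bound, it lies within $t_n$ of the sample mean at every observed pair with probability at least $1-\alpha$.

(ii) Since $\log N=o(n)$, we have $t_n\to0$, and the largest sampling error over observed pairs tends to zero in probability. It therefore suffices to prove the following deterministic claim. If $\mu'_n$ are $\TN_\infty$ arrays on the successive grids whose largest distance from $\mu$ over observed pairs tends to zero, then $\mu'_n(I^*,a^*)\to\mu(I^*,a^*)$. The same argument applies along any subsequence of the grids.

Fix a bin $\bar I$, from a sufficiently fine grid, that contains $d_1$ and whose cohorts all exceed $a_1$. Then $\mu(\bar I,a_0)>0$. For a bin $I$ of any grid that lies before $\bar I$, and for large $n$, a $2\times2$ minor gives
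\[
0\le\mu'_n(I,a)\le\mu'_n(I,a_0)\,\frac{\mu'_n(\bar I,a)}{\mu'_n(\bar I,a_0)}.
\]
All three pairs on the right are observed. Bins inside $\bar I$ are observed at every age. Hence, for each grid age $a$, there is a constant $C_a$ such that $\limsup_n\mu'_n(I,a)\le C_a\Pr(D\in I)$ for every bin $I$ of every grid.

There are countably many bins and grid ages. So any subsequence has a further subsequence along which $\mu'_n$ converges at all of them, to a limit $\mu'$. This limit is additive in $I$, is $\TN_\infty$ on every grid, and equals $\mu$ at observed pairs.

Let $I_j(d)$ be the bin of the $j$th grid that contains $d$. For each grid age $a$, the ratios $\mu'(I_j(d),a)/\Pr(D\in I_j(d))$ form a bounded martingale in $j$ under the distribution of $D$ on $[d_0,d_1]$. They converge almost everywhere to a function $M'(d,a)$, whose integral over each bin $I$ is $\mu'(I,a)$. The same ratios computed from $\mu$ converge almost everywhere to $M(d,a)$. Both limits exist for all grid ages on a single set of cohorts of full measure. That set is dense, because every nondegenerate interval has positive probability.

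On this set, $M'$ is $\TN_\infty$, since distinct cohorts eventually lie in distinct bins. Moreover, $M'(d,a)=M(d,a)$ for $a<d$, since $(I_j(d),a)$ is then observed for large $j$. Theorem~\ref{thm:point} gives $M'=M$ on the product of this set and the grid ages. Integrating over $I^*$ gives $\mu'(I^*,a^*)=\mu(I^*,a^*)$. Every subsequence thus has a further subsequence with the right limit, which proves the claim.
\end{proof}

\end{document}
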